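# The lower bound for private facility location: a one-page proof on the Hamming cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manurangsi proved that every $\epsilon$-differentially private algorithm for facility location with super-set output has approximation ratio $\Omega(\min\{\log n/\log\log n,\sqrt{\log n/\epsilon}\})$ on some $n$-point metric. His proof uses the Erdős–Sachs theorem on regular graphs of large girth. We give a shorter proof of the full theorem that uses no outside result. The hard metric is the Hamming cube, for every $\epsilon$, and the key estimate is one application of Markov's inequality to a product of independent factors.

## 1. The problem and the result

An instance consists of a public $n$-point metric space $(V,d)$, a public cost $f>0$ for opening a facility, and a private list of clients $X=(x_1,\dots,x_m)\in V^m$. In general the opening cost may depend on the location. We use a uniform cost, which only strengthens a lower bound. The optimum is

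$$\mathrm{OPT}(X)=\min_{\emptyset\ne S\subseteq V}\Big(f|S|+\sum_{i=1}^m \min_{s\in S}d(x_i,s)\Big).$$

In the *super-set output* setting of Gupta, Ligett, McSherry, Roth and Talwar [5], an algorithm outputs a map $\psi:V\to V$ that assigns a facility to every point. It pays only for the facilities that the clients use:

$$\mathrm{cost}_X(\psi)=f\cdot|\{\psi(x_1),\dots,\psi(x_m)\}|+\sum_{i=1}^m d(x_i,\psi(x_i)).$$

A randomized algorithm $A$ has *expected approximation ratio* $\alpha$ if $\mathbb E[\mathrm{cost}_X(A(X))]\le\alpha\cdot\mathrm{OPT}(X)$ for all $X$. Always $\alpha\ge1$. The algorithm is *$\epsilon$-differentially private* ($\epsilon$-DP) if

$$\Pr[A(X)=\psi]\le e^{\epsilon}\Pr[A(X')=\psi]$$

for every $\psi$ and all $X,X'\in V^m$ that differ in one entry.

**Previous results.** The best known upper bound is $O(\log n/\sqrt\epsilon)$, due to Cohen-Addad, Esencayi, Fan, Gaboardi, Li and Wang [2]. Esencayi, Gaboardi, Li and Wang [4] proved a lower bound of $\Omega(1/\sqrt\epsilon)$. Manurangsi [7, Theorem 4] proved that, for $0<\epsilon\le O(1)$ and all sufficiently large $n$, some $n$-point metric forces the ratio

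$$\Omega\Big(\min\Big\{\frac{\log n}{\log\log n},\sqrt{\frac{\log n}{\epsilon}}\Big\}\Big).$$

To my knowledge, this is still the best lower bound that grows with $n$, and his is the only previous proof of it.

**What is new.** We give a simpler proof of Manurangsi's theorem, in the following explicit form.

> **Theorem.** Let $n\ge4$ and $D=\lfloor\log_2 n\rfloor$. Let $V=\{0,1,\dots,n-1\}$, let $d$ be the Hamming distance between binary expansions, and let $f=D/4$. For every $\epsilon>0$, every $\epsilon$-DP algorithm on $(V,d)$ with opening cost $f$ has expected approximation ratio at least
> $$\frac1{480}\min\Big\{\frac{D}{\ln D},\sqrt{\frac D\epsilon}\Big\}.$$

The order of the bound is the same as in [7]. The statement is slightly stronger: the metric is explicit, it is a subset of $\ell_1$, and neither the metric nor the opening cost depends on $\epsilon$.

## 2. Proof

Let

$$\mu=\frac1{24}\min\Big\{\frac{D}{\ln D},\sqrt{\frac D\epsilon}\Big\},\qquad m=\lfloor\mu\rfloor .$$

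We must show that the ratio is at least $\mu/20$. This is trivial if $\mu<2$, so assume $m\ge2$.

**The clients.** Identify the first $2^D$ points of $V$ with $\{0,1\}^D$. Pick $v\in\{0,1\}^D$ uniformly at random. Independently, give each of the $D$ coordinates an independent uniform colour from $\{1,\dots,m\}$. Let

$$x_i=v\text{ with the coordinates of colour }i\text{ flipped},\qquad X=(x_1,\dots,x_m).$$

Each coordinate is flipped for exactly one client. So opening one facility at $v$ shows that, always,

$$\mathrm{OPT}(X)\le f+D=5f. \tag{1}$$

> **Lemma.** For every fixed $\psi:V\to V$, we have $\Pr_X[\mathrm{cost}_X(\psi)<mf]\le m^2e^{-f/m}$.

*Proof.* Call client $i$ *near* if $d(x_i,\psi(x_i))\le f$. Every other client pays more than $f$ to connect. If the near clients use distinct facilities, each of them accounts for an opening cost $f$, and the total cost is at least $mf$.

So if the cost is below $mf$, two near clients share a facility. Let $i$ be the one farther from it, breaking ties arbitrarily, and let $j$ be the other. Then

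$$d(x_j,\psi(x_i))\le d(x_i,\psi(x_i))\le f. \tag{2}$$

By a union bound, it suffices to show that (2) has probability at most $e^{-f/m}$ for each fixed ordered pair $i\ne j$.

Condition on $x_i$. This fixes $w=\psi(x_i)$, and we may assume $d(x_i,w)\le f$, since otherwise (2) fails. The point $x_i$ is uniform whatever the colouring is, so it is independent of the colouring. Hence $x_j$ is obtained from $x_i$ by flipping each of the $D$ coordinates independently with probability $2/m$, namely when its colour is $i$ or $j$.

Let $x_i$ and $w$ differ in $r\le f$ of these $D$ coordinates. A flip in one of those $r$ coordinates lowers the distance to $w$ by one, and any other flip raises it by one. By Markov's inequality, independence, and $D=4f$,

$$
\begin{aligned}
\Pr\big[d(x_j,w)\le d(x_i,w)\;\big|\; x_i\big]
&\le \mathbb E\big[2^{\,d(x_i,w)-d(x_j,w)}\;\big|\; x_i\big]\\
&=\Big(1+\frac2m\Big)^{r}\Big(1-\frac1m\Big)^{D-r}
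\le e^{(3r-D)/m}\le e^{-f/m}. \qquad\square
\end{aligned}
$$

**Using privacy.** Let $A$ be $\epsilon$-DP, and fix any $X^0\in V^m$. Changing the $m$ clients one at a time gives $\Pr_A[A(X)=\psi]\le e^{\epsilon m}\Pr_A[A(X^0)=\psi]$ for all $X$ and $\psi$. Sum this over the maps $\psi$ with $\mathrm{cost}_X(\psi)<mf$, average over $X$, and apply the Lemma:

$$
\begin{aligned}
\Pr_{X,A}[\mathrm{cost}_X(A(X))<mf]
&\le e^{\epsilon m}\sum_\psi\Pr_A[A(X^0)=\psi]\,\Pr_X[\mathrm{cost}_X(\psi)<mf]\\
&\le m^2e^{\epsilon m-f/m}.
\end{aligned}\tag{3}
$$

The choice of $m$ gives $\epsilon m\le D/(8m)$ and $3\ln m\le3\ln D\le D/(8m)$. Adding these, $\epsilon m+3\ln m\le f/m$. So the probability in (3) is at most $1/m\le1/2$.

Hence, for some fixed outcome $X$, the algorithm pays at least $mf$ with probability at least $1/2$. By (1), its expected approximation ratio is at least

$$\frac{mf/2}{5f}=\frac m{10}\ge\frac\mu{20}. \qquad\blacksquare$$

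## 3. Comparison and credit

**What is kept.** The plan of the proof is Manurangsi's [7]: scatter a few clients around a random centre, and show that a fixed map can rarely serve two of them from one nearby facility. Inequality (3) is the standard packing argument of Hardt and Talwar [6], which [7] also uses. Bhalgat, Chakrabarty and Khanna [1] used the same passage from fixed solutions to private algorithms for Steiner tree and TSP.

**What is removed.** The table lists the other ingredients of the earlier proof.

| Proof in [7] | This proof |
|---|---|
| The Erdős–Sachs theorem [3], with degree and girth tuned to $n$ and $\epsilon$ | Hamming distance |
| Post-processing the algorithm so that all assignments are short | Not needed |
| Double counting over unique shortest paths, followed by Markov's inequality (Lemma 6), then a conditional collision estimate for sampled neighbours (Lemma 7) | Ordering two clients by distance, then one product formula with Markov's inequality |
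| A separate reduction for $\epsilon$ below about $(\log\log n)^2/\log n$ | One choice of $m$ for all $\epsilon$ |

**Why the cube suffices.** In [7], large girth ensures that a random step from a client almost always leads away from its facility. The cube has the same property for a simpler reason. A near client agrees with its facility in at least three quarters of the $D$ coordinates, so random flips tend to increase the distance.

The fact that two noisy copies of a random point of the cube rarely lie in the same small cell is familiar from lower bounds for locality-sensitive hashing. Motwani, Naor and Panigrahy [8] proved such a bound by hypercontractivity, and O'Donnell, Wu and Zhou [9] by Fourier analysis of noise stability. Those works suggested the use of the cube here, but we need neither tool. Our cells come with centres, the facilities, and comparing distances to the centre in (2) reduces the estimate to independent coin flips.
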